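\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bF}{\mathbf F}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Stokes structures and Fourier transforms]
{Stokes structures and Fourier transforms:\\ a short proof of Mochizuki's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
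\subjclass{14F10, 34M40, 32C38}
\keywords{$\mathcal D$-module, Fourier transform, Stokes structure, extension}

\begin{document}

\begin{abstract}
Mochizuki proved that the Stokes structure at infinity of the Fourier transform of a holonomic $\mathcal D$-module on the affine line is an iterated extension of explicit building blocks. We give a short proof, for arbitrary holonomic modules. The extension attached to a slope, at a finite point or at infinity, is the cohomology of a single three-term complex. Saddle point estimates are needed only along straight rays, where the phase is convex. The passage from meromorphic flat bundles to holonomic modules is a residue computation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Meromorphic flat bundles and Stokes structures}
Let $D\subset\C$ be finite, and put $\overline D=D\cup\{\infty\}$. We write $\zeta=z-\alpha$ at $\alpha\in D$ and $\zeta=z$ at $\infty$, and $\vartheta=\arg\zeta$ in both cases. Sheaves on a circle of directions are regarded as $2\pi\Z$-equivariant sheaves on $\R$. A local system on the circle is identified with its space of sections over $\R$, which carries the operator $(\tau v)(\vartheta)=v(\vartheta-2\pi)$.

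A meromorphic flat bundle on $(\mathbb P^1,\overline D)$ has at each $\alpha\in\overline D$ a local system $L_\alpha$ of flat sections and a finite set of \emph{indices}, which are polar parts of Puiseux series. We write $\fa\le_\vartheta\fb$ if $\Re\fa\ge\Re\fb$ on a small sector around $\vartheta$. The subspace $F^\vartheta_\fa L_\alpha$ consists of the $v$ such that $e^{\fa}v$ has moderate growth on such a sector. These filtrations form a \emph{Stokes structure}: they are equivariant, and locally they come from a grading. We use the associated sheaves $L^{<\fa}\subset L^{\le\fa}$ and $\Gr_\fa L$. Since
\begin{equation}\label{generic}
F^\vartheta_\fa=F^{\vartheta-0}_\fa\cap F^{\vartheta+0}_\fa ,
\end{equation}
Stokes structures and their morphisms are determined by the filtrations outside any discrete set of directions. We specify them in this way.

\subsection{Main purpose}
Let $M$ be a holonomic $\C[z]\langle\partial_z\rangle$-module which is smooth outside $D$. Its Fourier transform is the same space with the operators $w=-\partial_z$ and $\partial_w=z$. Let $\fL(M)$ be the Stokes structure of the transform at $w=\infty$, with angular coordinate $\theta=-\arg w$. The problem is to compute $\fL(M)$ from the following data.
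\begin{itemize}
\item The local system $\cL$ of flat sections on $\C\setminus D$.
\item The Stokes structures $(L_\alpha,F)$ for $\alpha\in\overline D$.
\item For $\alpha\in D$, the unipotent nearby and vanishing cycles $\psi_\alpha$, $\phi_\alpha$, with $\can=-\partial_z:\psi_\alpha\to\phi_\alpha$ and $\var=\zeta:\phi_\alpha\to\psi_\alpha$.
\end{itemize}
Here $\psi_\alpha$ and $\phi_\alpha$ are the generalized kernels of $\zeta\partial_z$ and $\partial_z\zeta$ in the formal completion of $M$ at $\alpha$. Mochizuki solved the problem in \cite[Theorem 1.8.1]{Moc}. Our purpose is to give a simpler proof of that theorem.

\subsection{Previous studies}
The indices of $\fL(M)$ are given by the stationary phase formula \cite{BE,Fang,Sab08,DK}. Malgrange \cite{Mal91} first studied the Stokes structure in general. He described its decaying parts and its growing quotients by Legendre transforms. Mochizuki \cite{Moc10,Moc} obtained an explicit answer by constructing cycles of controlled growth, following a saddle point method of Beilinson, Bloch, Deligne and Esnault. Topological treatments exist for regular modules \cite{DHMS} and for elementary ones \cite{HS}. Kudomi and Takeuchi \cite{KT} recovered the stationary phase formula and constructed bases of cycles by Morse theory. Dou\c{c}ot and Hohl \cite{DH1,DH2} derived Stokes matrices from Mochizuki's results in the case of one slope at infinity. We know of no proof of the general theorem other than that in \cite{Moc}.

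\subsection{Extensions}
Let $Q_!\to Q_*$ be a morphism of Stokes structures which is bijective on $\Gr_\fb$ for all $\fb$ other than one unramified index $\fc$. Let $\Gr_\fc Q_!\to\Phi\to\Gr_\fc Q_*$ factor the induced map. An \emph{extension} by $\Phi$ is a factorization $Q_!\to Q\to Q_*$ which is bijective on the other graded pieces, together with an identification of its $\Gr_\fc$ with the given factorization.

There is a version with several indices. A \emph{cube} is a functor from $\{!\to *\}^D$ to Stokes structures whose arrows in the direction $\alpha$ are bijective on $\Gr_\fb$ for $\fb\ne\alpha w$. An extension of it is a prolongation to $\{!\to\circ\to *\}^D$ with the same property and with prescribed factorizations on the $\Gr_{\alpha w}$. Its result is the value at $(\circ,\dots,\circ)$.

\subsection{Building blocks}
A \emph{diagram} is a pair of morphisms $E\xrightarrow{a}\Phi\xrightarrow{b}E$ of local systems on the circle with $ba=1-\tau$. We write $E_!$ and $E_*$ for the diagrams with $\Phi=E$ and $(a,b)=(1,1-\tau)$, respectively $(1-\tau,1)$. Every diagram comes with morphisms of diagrams $E_!\to\Phi\to E_*$.

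For $\alpha\in D$ put $E=\Gr_0L_\alpha$ and $\Theta=\var\circ\can$. The map $x\mapsto\zeta^\Theta x$ identifies $\psi_\alpha$ with the unipotent part of $E$. Let $E^{\rm nu}$ be the non-unipotent part. The \emph{initial diagram} at $\alpha$ is
\begin{equation}\label{initial}
\Phi=\phi_\alpha\oplus E^{\rm nu},\qquad
a=\Bigl(\can\circ\frac{1-e^{-2\pi i\Theta}}{\Theta}\Bigr)\oplus(1-\tau),\qquad b=\var\oplus 1,
\end{equation}
with $\tau=\exp(-2\pi i\can\circ\var)$ on $\phi_\alpha$.

For $\alpha\in\overline D$, let $\omega_1>\dots>\omega_k$ be the orders of the nonzero indices at $\alpha$. At $\infty$ we count only the orders greater than $1$. To $\omega_j$ belongs a Stokes structure $\Lambda_j$ whose nonzero indices have order $\omega_j$ (\S\ref{pure}). As local systems, $\Lambda_1=L_\alpha$ and $\Lambda_{j+1}=\Gr_0\Lambda_j$. For $\Lambda=\Lambda_j$ we put
\begin{equation}\label{EE}
(E,E')=(\Gr_0\Lambda,\Lambda)\ \text{ if }\alpha\in D,\qquad
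(E,E')=(\Lambda,\Gr_0\Lambda)\ \text{ if }\alpha=\infty .
\end{equation}
The \emph{local Fourier transform} of $\Lambda$ is an explicit morphism of Stokes structures $\fQ_!(\Lambda)\to\fQ_*(\Lambda)$. It is $1-\tau:E\to E$ on $\Gr_0$ and is bijective on the other graded pieces. It comes with morphisms of local systems $E'\to\fQ_!$ and $\fQ_*\to E'$.

Similarly, $\cL$ defines an explicit cube $\mathfrak F_\varrho(\cL)$ with $\Gr_{\alpha w}=L_\alpha$. It comes with a map from $L_\infty$ to its first vertex and a map from its last vertex to $L_\infty$. These blocks are defined in \S\ref{blocks}.

\subsection{Outline of the computation}\label{outline}
\begin{enumerate}
\item At each $\alpha\in D$, start from \eqref{initial}. For $j=k,\dots,1$, replace the current $\Phi$ by the extension of $\fQ_!(\Lambda_j)\to\fQ_*(\Lambda_j)$ by $\Phi$. Call the result $\Phi_\alpha$.
\item Extend the cube $\mathfrak F_\varrho(\cL)$ by the $\Phi_\alpha$.
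\item At $\infty$, for $j=1,\dots,k$, replace the current $\Phi$ by the extension of $\fQ_!(\Lambda_j)\to\fQ_*(\Lambda_j)$ by $\Phi$.
\end{enumerate}
After each extension, the inserted graded piece is refined by the Stokes structure which it already carries. In (2) its indices are shifted by $\alpha w$. The maps from and to $E'$, or $L_\infty$, make the result a diagram for the next step.

\begin{thm}[Mochizuki]\label{main}
These extensions exist and are unique up to unique isomorphism. The final result is isomorphic to $\fL(M)$, naturally in $M$.
\end{thm}

\subsection{Outline of this paper}
After the preliminaries in \S2, we write down a candidate $\bF(M)$ in \S\S3--4. The complex \eqref{step} treats the finite points, infinity, and the cases $!$ and $*$ at once. Its cohomology classifies torsors, and so the torsor of primitives of a de Rham class gives a map $\fL(M)\to\bF(M)$ for all slopes simultaneously.

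In \S5 we compare the filtrations for a meromorphic flat bundle. Each saddle point lies on a ray along which either a flat section or a dual flat section decays. The first kind of ray gives an upper bound and the second a lower bound. Either bound suffices, because the multiplicities are known. Thus we need no contour that crosses a saddle in the angular direction, no distinction between slopes below, equal to and above $1$ at finite points, and no lifting of estimates from one slope to the next. These occupy most of \cite[Chapter 9]{Moc}. General holonomic modules are treated in \S6.

The statement, the notion of extension and the splitting maps \eqref{ABZ} are Mochizuki's. The three-step filtration behind Lemma~\ref{q} goes back to Malgrange \cite{Mal91}. Treating the slopes as concentric circles follows Boalch's fission \cite{Boa}. The gluing in \S\ref{glue} is the Picard--Lefschetz description of \cite{Mal91,GMV,DHMS}. Beilinson's construction is also used in \cite{Moc}. No result of \cite{Moc} enters our proofs. We do not discuss its further results on Stokes shells and on the finite singular points of the transform.

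\section{Preliminary for Stokes structures}

\subsection{Classical results}
We use the following four results. Here $V$ is a meromorphic flat bundle on $(\mathbb P^1,\overline D)$, identified with its module of rational sections.

\smallskip\noindent
{\bf (C1)} \emph{Asymptotic analysis and classification} \cite{Mal91,Sab13}. The functor $V\mapsto(\cL,(L_\alpha,F))$ is an equivalence onto local systems with Stokes structures. It commutes with duals, and the functors $F^\vartheta_\fa L_\alpha$ are exact. A section of moderate growth has a primitive of moderate growth near each direction. For $\alpha\in D$, let $\mathcal A$ be the sheaf of moderate functions modulo rapidly decaying ones. It is a $\C(\!(\zeta)\!)$-algebra, and $\Gr_0L_\alpha$ is the sheaf of flat sections of $\mathcal A\otimes V$. Holonomic modules with localization $V$ correspond to factorizations $\psi_\alpha\to\phi_\alpha\to\psi_\alpha$ of $-\zeta\partial_z$. The module $V$ itself has $\var$ bijective.

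\smallskip\noindent
{\bf (C2)} \emph{Splittings} \cite{Mal83,Sab13}. Suppose that all differences of distinct indices of a Stokes structure have order $\omega$. Then it comes from a grading over any closed interval of length $\pi/\omega$ whose ends are not Stokes directions.

\smallskip\noindent
{\bf (C3)} \emph{Stationary phase} \cite{BE,Fang,Sab08}. The indices of $\fL(V)$, counted with multiplicity, are as follows. Each $\alpha\in D$ gives $\alpha w$ with multiplicity $\dim\Gr_0L_\alpha$. Let $\fa\neq0$ be an index at $\alpha\in\overline D$, of order $>1$ if $\alpha=\infty$. Each critical point of $\fa+zw$ which tends to $\alpha$ as $w\to\infty$ gives the polar part of the critical value, with multiplicity $\dim\Gr_\fa L_\alpha$. The pairs formed by $\fa$ and a critical point are counted modulo $2\pi\Z$.

\smallskip\noindent
{\bf (C4)} \emph{Beilinson's gluing} \cite{Bei}, \cite[\S2.2]{Moc14}. Put $\Delta=\prod_{\alpha\in D}(z-\alpha)$. A holonomic $M$ is a subquotient of $\Xi\oplus K$, where $K$ is supported on $D$ and $\Xi$ is a quotient of $M[\Delta^{-1}][s]\Delta^s/(s^n)$ for some $n$.

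\smallskip
We fix equivariant finite index sets containing $0$ at the points of $\overline D$, and we consider modules with indices in these sets. Graded pieces may vanish. This is no restriction, since the sets can be enlarged.

\subsection{Pure Stokes structures}\label{pure}
A Stokes structure $\Lambda$ is \emph{pure of order $\omega$} if each nonzero index has a leading term $\lambda\zeta^\nu$, where $\nu=-\omega$ at a finite point and $\nu=\omega$ at $\infty$. Put $J_t={]t-\pi/2\omega,\,t+\pi/2\omega[}$. Call $t$ \emph{special} if $\lambda e^{i\nu t}\in\R$ for one of these leading terms. On $\R$ we have
\begin{equation}\label{NP}
\Lambda^{<0}=\bigoplus_t\,(N_t)_{J_t},\qquad
\Lambda/\Lambda^{\le0}=\bigoplus_t\,(P_t)_{\overline{J}_t}.
\end{equation}
The sums run over the special $t$, and the summands are constant sheaves extended by zero. Here $N_t$ is a subspace of $\Lambda$ and $P_t$ is a quotient. For $\vartheta\in J_t$ they inherit filtrations from $F^\vartheta$. The graded pieces are the $\Gr_\fa\Lambda$ with $\lambda e^{i\nu t}>0$ for $N_t$, and with $\lambda e^{i\nu t}<0$ for $P_t$.

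To see this, apply (C2) to the filtration by leading terms, over $\overline J_t$ moved slightly to the left. Take for $N_t$ the sum of the summands with $\lambda e^{i\nu t}>0$, and for $\Lambda\to P_t$ the projection onto those with $\lambda e^{i\nu t}<0$. The resulting maps between the two sides of \eqref{NP} are bijective on stalks, because they are so on graded pieces.

Now let $L=L_\alpha$. Replace the indices of order $<\omega_j$ by $0$, and let $L^<_j\subset L^\le_j$ be the sheaves $L^{<0}\subset L^{\le0}$ of this coarser Stokes structure. Then
\[
0=L_0^<\subset L_1^<\subset\dots\subset L_k^<\subset L_k^\le\subset\dots\subset L_1^\le\subset L_0^\le=L .
\]
Put $E_j=L_j^\le/L_j^<$ and $G_j=L_j^\le/L^<_{j-1}$. The $j$-th coarser structure induces on $E_{j-1}$ a pure Stokes structure $\Lambda_j$ of order $\omega_j$, with $\Lambda_j^{\le0}=G_j$ and $\Gr_0\Lambda_j=E_j$.

We abbreviate $L^\le=L_k^\le$ and $L^<=L_k^<$. At a finite point these are the flat sections of moderate growth and of rapid decay. At $\infty$ they are the flat sections of at most exponential growth, and those which decay faster than every exponential. There is a constant $c_0$ such that a flat section which is $O(e^{-c_0|z|})$ on a sector lies in $L^<$ there.

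\subsection{Transformation of the index sets}
For $w=|w|e^{-i\theta}$ put
\[
\ell(z)=\Re(e^{-i\theta}z),\qquad H={]\theta-\pi/2,\ \theta+\pi/2[},\qquad H'=[\theta-3\pi/2,\ \theta-\pi/2].
\]
For $\Lambda=\Lambda_j$ put $\omega^\circ=\nu/(\nu-1)$, $\delta=\pi/2\omega^\circ$, and
\[
(S_t,S'_t)=(N_t,P_t)\ \text{ if }\alpha\in D,\qquad (S_t,S'_t)=(P_t,N_t)\ \text{ if }\alpha=\infty .
\]
We call $S_t$ \emph{active} if $|t-\theta|<\delta$, and we then put $\vartheta_t=t+(\theta-t)/(1-\nu)$, which lies in $J_t\cap H$. For $S'_t$ we make the same definitions with $\theta-\pi$ in place of $\theta$. Then $\vartheta_t$ lies in $J_t$ and in the interior of $H'$.

We call $\theta$ \emph{generic} if the following conditions hold. They exclude a discrete set.
\begin{itemize}
\item No end of a $J_t$ with $t$ special lies in $\theta+\pi/2+\pi\Z$.
\item No $\vartheta_t$ is a Stokes direction, and $\theta$ is not a Stokes direction for the indices in (C3).
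\item The real and imaginary parts of $e^{-i\theta}z$ are each injective on $D$.
\end{itemize}
For generic $\theta$, the space $S_t$ is active exactly when $J_t$ meets $H$ (if $\alpha\in D$) or lies in $H$ (if $\alpha=\infty$). The same holds for $S'_t$ and $H'$.

\begin{lem}\label{legendre}
Let $\theta$ be generic. The critical points in {\rm(C3)} correspond bijectively to the pairs formed by an active $S_t$ or $S'_t$ and an index $\fa$ occurring in it. The argument of the critical point tends to $\vartheta_t$. Let $\fa^\circ$ be the polar part of the critical value of $\fa+\zeta w$. It has order $\omega^\circ$, with $\fa^\circ<_\theta0$ for $S_t$ and $\fa^\circ>_\theta0$ for $S'_t$. On each active space, $\fa\mapsto\fa^\circ$ carries $<_{\vartheta_t}$ to $<_\theta$.
\end{lem}

\begin{proof}
The critical points are asymptotic to the nonzero roots of $\nu\lambda\zeta^\nu=-\zeta w$, which are simple. Normalize the argument $\vartheta$ of a root to lie in $H\cup H'$. If $\vartheta\in H$, define $t$ by $\nu(\vartheta-t)=\vartheta-\theta$. The equation on arguments becomes $\nu\lambda e^{i\nu t}<0$, which says that $\fa$ occurs in $S_t$. The condition $\vartheta\in H$ becomes $|t-\theta|<\delta$. The case of $H'$ is the same with $\theta-\pi$. The critical value is asymptotic to $\zeta w/\omega^\circ$, which gives the order and the signs.

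Let $\fa<_{\vartheta_t}\fa'$ occur in the same active space. For $0\le x\le1$, the critical point $\zeta_x$ of $(1-x)\fa+x\fa'+\zeta w$ has limiting argument $\vartheta_t$, uniformly in $x$. The derivative of the critical value with respect to $x$ is $(\fa'-\fa)(\zeta_x)$. Its real part tends to $-\infty$ uniformly, so $\fa^\circ<_\theta\fa'^\circ$.
\end{proof}

We filter each active space by $F^{\vartheta_t}$, with $\fa$ renamed $\fa^\circ$.

\subsection{Uniqueness of extensions}

\begin{lem}\label{unique}
An extension is determined by its data, functorially and up to unique isomorphism.
\end{lem}

\begin{proof}
The maps $Q^{<\fc}\to Q_*^{<\fc}$ and $Q_!/Q_!^{\le\fc}\to Q/Q^{\le\fc}$ are bijective, as they are so on graded pieces. Hence
\[
Q^{\le\fc}=Q_*^{\le\fc}\times_{\Gr_\fc Q_*}\Phi,\qquad Q=(Q_!\oplus Q^{\le\fc})/Q_!^{\le\fc}.
\]
Moreover $F^\theta_\fb Q$ is the image of $F_\fb^\theta Q_!$, to which $Q^{\le\fc}_\theta$ is added if $\fc\le_\theta\fb$. For a cube, apply this to one coordinate at a time.
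\end{proof}

\section{Local Fourier transforms and reductions}

In this section $\Lambda=\Lambda_j$ at some $\alpha\in\overline D$, and $G=\Lambda^{\le0}$. With the notation \eqref{EE} we have maps $p:G\to E$ and $p':G\to E'$.

\subsection{Chains}
A \emph{chain} is a finite sum $\sum v_n[\vartheta_n]$ with $\vartheta_n\in\R$ and $v_n\in G_{\vartheta_n}$. A \emph{step section} $u$ is a section of $G$ off a discrete set whose one-sided limits lie in the stalks of $G$. We write $\partial u$ for its jumps. The space $C=H^1_c(\R,G)$ consists of the chains modulo the jumps of compactly supported step sections. It has the operator $\tau(v[\vartheta])=(\tau v)[\vartheta+2\pi]$. Summing coefficients gives $p:C\to E$ and $p':C\to E'$. By \eqref{NP} they are surjective, with
\[
\ker p=S:=\textstyle\bigoplus_t S_t,\qquad \ker p'=S':=\bigoplus_t S'_t .
\]
Here $v\in N_t$ is the class of $v[t]$. An element $v\in P_t$ is the class of $\partial\sigma$, where $\sigma$ is a $\Lambda$-valued step function supported near $\overline J_t$ which lifts the section $v$ of $\Lambda/G$.

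If $r$ is not special, \eqref{NP} gives $R\Gamma(J_r,\Lambda^{<0})=0$ and $R\Gamma_c(J_r,\Lambda/G)=0$. So each $v\in\Gr_0\Lambda$ has a unique lift $\tilde v\in\Gamma(J_r,G)$, which gives a class $\tilde v[r]\in C$. Also each $v\in\Lambda$ is the sum of a unique class in $H^1_c(J_r,G)$. We obtain sections $s_r$ of $p$ and $s'_r$ of $p'$, locally constant in $r$.

\subsection{The construction}
Let $E\xrightarrow{a}\Phi\xrightarrow{b}E$ be a diagram. We define $\Phi'$ as the middle cohomology of the complex
\begin{equation}\label{step}
C\xrightarrow{\ y\,\mapsto\,((1-\tau)y,\ apy,\ -p'y)\ }C\oplus\Phi\oplus E'
\xrightarrow{\ (x,\xi,v)\,\mapsto\,px-b\xi\ }E ,
\end{equation}
with $\tau$ acting diagonally. The maps $a'v=(0,0,v)$ and $b'(x,\xi,v)=p'x+(1-\tau)v$ make $E'\to\Phi'\to E'$ a diagram. We define $A_t:S_t\to\Phi'$, $Z_r:\Phi\to\Phi'$ and $B_t:S'_t\to\Phi'$ by
\begin{equation}\label{ABZ}
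\begin{gathered}
A_tx=(x,0,0),\qquad Z_r\xi=(s_rb\xi,\ \xi,\ 0),\\
B_ty=\Bigl(\sum_{t-\pi\le t'<t+\pi}x_{t'},\ \ 0,\ \sum_{t'<t-\pi}p'x_{t'}\Bigr),
\end{gathered}
\end{equation}
where $x_{t'}\in S_{t'}$ are the components of $y-s_{t+\pi-0}(py)\in S$.

\begin{prop}\label{split}
Let $\theta$ be generic, and let $r$ be non-special with $|r-\theta|<\delta$. The maps \eqref{ABZ} give an isomorphism
\begin{equation}\label{dec}
\bigoplus_{\rm active}S_t\ \oplus\ \Phi\ \oplus\ \bigoplus_{\rm active}S'_t\ \simeq\ \Phi' .
\end{equation}
A change of $r$ changes $Z_r$ by a map into the first summand.
\end{prop}

Suppose that $\Phi$ has a filtration at $\theta$ whose indices have order $<\omega^\circ$. We give $\Phi'$ the direct sum filtration by \eqref{dec}. By Lemma~\ref{legendre} the three summands appear in increasing order. So the filtration is independent of $r$.

\subsection{Torsors}
A \emph{filling} of an $E$-torsor on the circle is a map $\eta$ from its sections over $\R$ to $\Phi$ such that
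\[
\eta(g+v)=\eta(g)+av\quad(v\in E),\qquad b\,\eta(g)=g-\tau g .
\]
It is determined by its value at one section, which is subject only to the second condition.

\begin{lem}\label{torsor}
The space $\Phi'$ classifies the triples $(\cU,\eta,g')$, where $\cU$ is a $G$-torsor on the circle, $\eta$ is a filling of $p_*\cU$, and $g'$ is a section of $p'_*\cU$ over $\R$. For fixed $(\cU,\eta)$, the map $g'\mapsto[\cU,\eta,g']\in\Phi'$ is a filling of $p'_*\cU$.
\end{lem}

\begin{proof}
For a chain $x$, let $\cU_x$ be the torsor of step sections with jumps $\sum_{n\in\Z}\tau^nx$. Every $G$-torsor is isomorphic to one of these. If $x=v[\vartheta]$, let $g_x$ be the section of $p_*\cU_x$ over $\R$ which vanishes on $]\vartheta-2\pi,\vartheta[$. Extend this definition linearly, and define $g'_x$ in the same way from $p'$. Then
\[
g_x-\tau g_x=px,\qquad g_{\tau x}=\tau g_x,\qquad g_{\partial u}=\textstyle\sum_n\tau^npu
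\]
for compactly supported $u$, and likewise for $g'_x$. To $(x,\xi,v)$ with $px=b\xi$ we attach the triple given by $\cU=\cU_x$, $\eta(g_x)=\xi$ and $g'=g'_x+v$. Every triple is obtained.

An isomorphism $\cU_x\simeq\cU_{x_1}$ is the addition of a periodic step section $\sum\tau^nu$. Then $x_1=x+\partial u+(1-\tau)y$ for a chain $y$. Conversely, such an equality gives an isomorphism. It carries $g_x+py$ to $g_{x_1}$ and $g'_x+p'y$ to $g'_{x_1}$, so it changes $(\xi,v)$ by $(apy,-p'y)$. These are exactly the relations in \eqref{step}. The last assertion follows from the formulas for $a'$ and $b'$.
\end{proof}

We record that, if all $\vartheta_n$ lie in $]\theta-5\pi/2,\,\theta+\pi/2[$, then
\begin{equation}\label{gx}
g'_x(\vartheta)=\sum_{\vartheta_n<\vartheta}p'v_n\qquad\text{for }\vartheta\in H'\text{ and } x=\textstyle\sum v_n[\vartheta_n].
\end{equation}
The same formula holds for $g_x$ with $p$.

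\subsection{Proof of Proposition \ref{split}}
Let $q[\cU,\eta,g']$ be the obstruction to lifting $g'|_{H'}$ to a section of $\cU$. If $\alpha\in D$, it is the section of $\Lambda/G$ given locally by $g'-u$, where $u$ is any local section of $\cU$. If $\alpha=\infty$, it is the class of the $\Lambda^{<0}$-torsor of local lifts. By \eqref{NP} it lies in
\[
\Gamma(H',\Lambda/G)=\bigoplus_{\rm active}P_t,\qquad\text{respectively}\qquad H^1(H',\Lambda^{<0})=\bigoplus_{\rm active}N_t .
\]
So in both cases $q$ maps $\Phi'$ to the sum of the active $S'_t$. A lift over $H'$ is unique, because $p'$ is injective in the first case and $\Gamma(H',\Lambda^{<0})=0$ in the second. Proposition~\ref{split} follows from the next lemma.

\begin{lem}\label{q}
The first two summands of \eqref{dec} map isomorphically onto $\ker q$. If $u$ lifts $g'$ over $H'$, the $\Phi$-component of $[\cU,\eta,g']$ is $\eta(pu)$, where $pu$ is continued to $\R$. Finally, $qB_ty=y$ for $y$ in an active $S'_t$.
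\end{lem}

\begin{proof}
Pairs $(\cU,u)$, with $u$ a section over $H'$, are classified by $H^1_c(H,G)$: one takes $\cU=\cU_x$ with $x$ supported in $H$, and $u=0$. Then $g_x$ and $g'_x$ vanish on $H'$. Hence $\ker q$ is identified with the space of the $(x,\xi,0)$ with $x\in H^1_c(H,G)$ and $px=b\xi$, and $\xi=\eta(pu)$. By \eqref{NP}, the sequence
\[
0\to\bigoplus_{\rm active}S_t\to H^1_c(H,G)\xrightarrow{\ p\ }E\to0
\]
is exact. It is split by $s_r$, because $J_r$ meets $H$ if $\alpha\in D$ and lies in $H$ if $\alpha=\infty$. This proves the first two assertions.

Let $y\in S'_t$ be as stated. Take $r$ slightly less than $t+\pi$, represent $s_r(py)$ by a chain in $H$, and put $x=y-s_r(py)$.

Suppose that $\alpha=\infty$. Then $y=v[t]$ with $t\in H'$, and $x=\partial\sigma$ with $\sigma$ supported in $[t,\,r+\pi/2\omega[$. So $x_{t'}=0$ unless $t<t'<r$, and $B_ty=(x,0,0)$. On $H'$ we have $g'_x=0$, and the torsor of its lifts has the single jump $v[t]$. Thus $qB_ty=y$.

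Suppose that $\alpha\in D$. Then $y=\partial\sigma$, where $\sigma$ lifts $y\in P_t$. For a chain $\sum v_n[\vartheta_n]$, the function $\sum_{\vartheta_n<\vartheta}v_n$ depends modulo $G$ only on the class in $C$. For the class $x$ it equals $\sigma$ on $H'$, since $H$ lies to the right of $H'$. Now choose $\vartheta_0\in J_t$ interior to $H'$, and place each $x_{t'}$ at $\vartheta_0+t'-t\in J_{t'}$. The terms with $t'<t-\pi$ lie to the left of $H'$, those with $t'\ge t+\pi$ lie to its right, and \eqref{gx} applies to the others. So on $H'$ this function is the section $g'$ of the triple $B_ty$. Hence $qB_ty=y$.
\end{proof}

\section{Reduction at finite place}

\subsection{Gluing along half-lines}\label{glue}
Let diagrams $L_\alpha\xrightarrow{a_\alpha}\Phi_\alpha\xrightarrow{b_\alpha}L_\alpha$ be given for $\alpha\in D$. Put $l_\alpha=\alpha+e^{i\theta}\R_{>0}$. We define a space $\Phi$ with isomorphisms $\sum\iota^\theta_\alpha:\bigoplus\Phi_\alpha\simeq\Phi$, one for each $\theta$ such that no $l_\alpha$ meets $D$. They are locally constant in $\theta$. At the remaining values they are related by
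\begin{equation}\label{PL}
\iota_\alpha^{\theta-0}=\iota_\alpha^{\theta+0}+\sum_{\beta\in D\cap l_\alpha}\iota_\beta^{\theta+0}\,a_\beta\,\Pi_{\beta\alpha}\,b_\alpha .
\end{equation}
Here $\Pi_{\beta\alpha}$ is the transport along the right side of $l_\alpha$, from the direction $\theta-\pi/2$ at $\alpha$ to the same direction at $\beta$. We put $\tau\iota^\theta_\alpha=\iota^{\theta+2\pi}_\alpha\tau$.

Define $b:\Phi\to L_\infty$ by letting $b\iota^\theta_\alpha$ be $b_\alpha$ followed by the transport along $l_\alpha$, with direction $\theta$ at both ends. This respects \eqref{PL}. Indeed, $b_\beta a_\beta=1-\tau$ is the difference between passing to the right and to the left of $\beta$, so the sum telescopes.

Consider an $\cL$-torsor on $\C\setminus D$ with fillings $\eta_\alpha$ at the points of $D$, and a section $g$ over $\R$ at $\infty$. Continue $g$ from the direction $\theta-\pi$ to the complement of the $\overline l_\alpha$. This gives a section $g_\alpha$ at $\alpha$ for $\theta-2\pi<\vartheta<\theta$, and hence over $\R$. Put
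\begin{equation}\label{eta}
\eta(g)=\sum_\alpha\iota_\alpha^\theta\,\eta_\alpha(g_\alpha).
\end{equation}

\begin{lem}\label{middle}
The element $\eta(g)$ is independent of $\theta$, and $b\eta(g)=g-\tau g$.
\end{lem}

\begin{proof}
The value of $g$ on the right of $l_\alpha$ minus its value on the left is $g_\alpha-\tau g_\alpha=b_\alpha\eta_\alpha(g_\alpha)$. Summing over $\alpha$ gives the second assertion. For the same reason
\[
g_\beta^{\theta+0}=g_\beta^{\theta-0}+\sum_{\alpha:\ \beta\in l_\alpha}\Pi_{\beta\alpha}b_\alpha\eta_\alpha(g_\alpha^{\theta-0}).
\]
Together with \eqref{PL}, this gives the first.
\end{proof}

Let $a:L_\infty\to\Phi$ be the map \eqref{eta} for the trivial torsor with $\eta_\alpha=a_\alpha$. By the lemma, $L_\infty\to\Phi\to L_\infty$ is a diagram, and \eqref{eta} is a filling in general.

If the $\Phi_\alpha$ are filtered with indices of order $<1$, we give $\Phi$ at a generic $\theta$ the direct sum filtration through the $\iota^\theta_\alpha$, adding $\alpha w$ to the indices of $\Phi_\alpha$. By \eqref{PL}, any $\iota^{\theta'}_\alpha$ with $\theta'\in H$ can replace $\iota^\theta_\alpha$. Indeed, the correction terms come from points $\beta$ with $\ell(\beta)>\ell(\alpha)$, which have smaller indices.

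\subsection{The functor $\bF$}
Follow \S\ref{outline}, using \eqref{step} in (1) and (3), and \S\ref{glue} in (2). The orders of the new indices increase at each step. We obtain a local system $\bF(M)$ with a filtration $F'$ at each generic $\theta$. By \eqref{dec}, $\bF(M)$ and each $F'_\fb\bF(M)$ have natural filtrations whose graded pieces are among the $\Gr_\fa L_\alpha$ and the $\phi_\alpha\oplus E^{\rm nu}$. So they are exact functors of $M$.

\begin{thm}\label{closed}
There is a natural isomorphism of local systems $\kappa:\fL(M)\simeq\bF(M)$ which carries $F^\theta$ to $F'$ for all generic $\theta$.
\end{thm}

We prove this in \S\S5--6, and we deduce Theorem~\ref{main} in \S\ref{end}.

\subsection{The building blocks}\label{blocks}
For $\star=!,*$, the block $\fQ_\star(\Lambda)$ is the filtered diagram $\Phi'$ obtained from $\Phi=E_\star$ with the single index $0$. The cube $\mathfrak F_\varrho(\cL)$ is obtained by \S\ref{glue} from the diagrams $(L_\alpha)_{\varrho(\alpha)}$. Eliminating $\xi$ from \eqref{step}, and also $v$ in the case $*$, we find
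\[
\fQ_!=(S\oplus E')\big/\{((1-\tau)y,\,-p'y)\mid y\in S\},\qquad \fQ_*=C/(1-\tau)S' .
\]

Let us match this with the notation of \cite{Moc}. The space $C$ is generated by $S'$ and the images of the $s'_r$, with the relations which express $s'_{t-0}-s'_{t+0}$ in $S'_t$. So the two spaces above are those of \cite[\S\S6.7, 8.8]{Moc}. For $J=J_t$, the symbols $\langle J,v\rangle$, $\langle J,v\rangle^{\rm mg}$ and $\langle J_\pm,v\rangle^{\rm mg}$ used there are $v\in S_t$, $v\in S'_t$ and $s'_{t\pm0}v$. At $\infty$ the angle is reversed there, and the first two symbols differ from ours by a sign.

Under this dictionary, $(A_t,B_t,Z_r)$ are the splitting classes of \cite[Chapters 6 and 8]{Moc}. They are called $(\mathbf A_{\boldsymbol J},\mathbf B_{\boldsymbol J_-},\mathbf B^{\boldsymbol J_\pm}_\infty)$ at finite points and $(-\mathbf B_{\boldsymbol J},-\mathbf A_{\boldsymbol J_+},\mathbf A^{\boldsymbol J_\pm}_\infty)$ at $\infty$. The classes $C^\varrho_{\boldsymbol J_\pm,\alpha}$ of \cite[Chapter 7]{Moc} are the $\iota_\alpha^{t\pm0}$, where $t$ is the centre of $\boldsymbol J$. The cube is recorded there by the transition maps between them. Finally, the initial diagram of \cite[\S1.5]{Moc} contains Gamma factors. It is obtained from \eqref{initial} by the automorphism $-\Gamma(1+\can\circ\var)/2\pi i$ of $\phi_\alpha$.

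\section{Estimate of growth orders}

In this section we prove Theorem~\ref{closed} for a meromorphic flat bundle $V$.

\subsection{The comparison map}
Let $X$ be the oriented real blow up of $\mathbb P^1$ along $\overline D$. Let $\cL^\le$ be the extension of $\cL$ to $X$ by the sheaves $L^\le$. An $\cL^\le$-torsor $\cT$ induces torsors under all the $G_j$ and $E_j$. The map $b$ in \eqref{initial} is bijective for $V$, so the $E_k$-torsors at the points of $D$ have unique fillings. Lemmas~\ref{torsor} and~\ref{middle} propagate them to fillings of all the $E_j$-torsors. The last one is a filling $\eta$ of $\cT/L^<$ at $\infty$, with values in $\bF(V)$.

A triple $(\cU,\eta,g')$ is zero exactly when $g'$ lifts to a section $u$ of $\cU$ over the circle with $\eta(pu)=0$. Applying this repeatedly, and using \eqref{eta}, we obtain two facts.
\begin{itemize}
\item[(Z1)] If $\eta_\alpha(g)=0$ in $\Phi_\alpha$, then $g$ is a single-valued section of $\cT$ around $\alpha$.
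\item[(Z2)] Suppose that the filling of the $E_j$-torsor at $\infty$ vanishes at $g'$. Then $g'$ is the class of a single-valued section on $\C\setminus D$ which lies in $\cT$ at $D$ and in $\cT+L_j^\le$ at $\infty$.
\end{itemize}

For large $|w|$, the fibre of the Fourier transform at $w$ is $V/(\partial_z+w)V$. For $m\in V$, let $\cT(m,w)$ be the sheaf on $X$ of the solutions of
\[
\partial_zg=e^{zw}m
\]
which are moderate at $D$ and of at most exponential growth at $\infty$. Call a local solution \emph{normal} if $e^{-zw}g$ is moderate. Normal solutions exist by (C1) applied to $\partial_z+w$, so $\cT=\cT(m,w)$ is an $\cL^\le$-torsor. On a compact part of the interior of $H'$, two normal solutions differ by a section of $L^<$ once $|w|$ is large. So they define a section $g_\infty$ of $\cT/L^<$ near $\theta-\pi$, which we continue to $\R$. Put
\[
\kappa_w(m)=\eta(g_\infty)\in\bF(V).
\]
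This is linear in $m$, natural in $V$, and zero on $(\partial_z+w)V$.

\begin{lem}\label{kappa}
The maps $\kappa_w$ define an isomorphism of local systems $\kappa:\fL(V)\simeq\bF(V)$.
\end{lem}

\begin{proof}
Represent a flat section locally by a holomorphic family $m_w$. Then $(\partial_w+z)m_w=(\partial_z+w)n_w$ for a holomorphic family $n_w$, that is, $\partial_w(e^{zw}m_w)=\partial_z(e^{zw}n_w)$. For nearby $w_0$ and $w_1$, the addition of $\int_{w_0}^{w_1}e^{zw}n_w\,dw$ is therefore an isomorphism $\cT(m_{w_0},w_0)\simeq\cT(m_{w_1},w_1)$. It respects $g_\infty$, because the integral and the normal solutions are all $O(e^{-c_0|z|})$ near $\theta-\pi$. So $\kappa_w(m_w)$ is constant. Replacing $\theta$ by $\theta+2\pi$ replaces $g_\infty$ by $\tau g_\infty$, and the fillings commute with $\tau$. So $\kappa$ is equivariant.

Suppose that $\kappa_w(m)=0$. By (Z2), $g_\infty$ lifts to a global section $g$ of $\cT$. Let $K\subset L^\le$ be the sheaf at $\infty$ of the flat $v$ with $e^{-zw}v$ moderate. The differences between $g$ and the normal solutions form a section of $L^\le/K$ which vanishes at $\theta-\pi$. Give $E_k$ its Stokes structure with $zw$ added to the indices. It is pure of order $1$, and \eqref{NP} gives $L^\le/K=\bigoplus(P_t)_{\overline J_t}$, where every $t$ is close to $\theta-\pi$ modulo $2\pi$. So the section vanishes everywhere. Hence $e^{-zw}g\in V$ and $m\in(\partial_z+w)V$.

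Thus $\kappa$ is injective. The ranks agree by (C3), Lemma~\ref{legendre} and Proposition~\ref{split}.
\end{proof}

We identify the two local systems by $\kappa$ and fix a generic $\theta$. The same count gives
\begin{equation}\label{dim}
\dim F_\fb=\dim F'_\fb\qquad\text{for every index }\fb .
\end{equation}
Choose finitely many elements of $V$ which form a basis of the Fourier transform over $\C(w)$. For a flat section $s$, let $m_w$ be the combination of them which represents $s(w)$, and let $\|s\|$ be the norm of its coefficients. All estimates below are for $|w|\to\infty$ with $\theta$ fixed. Since $\theta$ is not a Stokes direction, $s\in F_\fb$ if and only if $\|s\|=O(|w|^n|e^{-\fb}|)$ for some $n$.

\subsection{Three lemmas}
A \emph{cycle} $\gamma$ is a finite family of oriented arcs in $X$, each with a flat section $v$ as coefficient, whose boundaries cancel in the interior of $X$. The arcs may end radially on $\partial X$. At such an end we require $v\in L^\le$, and $v\in L^<$ if the end lies in $H'$ at $\infty$. The piecewise flat sections with jumps $v$ across the arcs form an $\cL^\le$-torsor. Modulo $L^<$ it has the section $0$ on $H'$ at $\infty$. We put $[\gamma]=\eta(0)\in\bF(V)$. This class does not change when the arcs are deformed through cycles.

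Choose a basis of $V$ over $\C[z,\Delta^{-1}]$, in which $\partial_z$ acts as $d/dz+\Omega(z)$. Write $(\Omega(z)-\Omega(y))/(z-y)$ as a finite sum of products of functions of $z$ and of $y$, the latter with poles on $D$ of order at most that of $\Omega$. Let $R(y)$ be the largest modulus of these functions of $y$. After multiplying the basis by a high power of $\Delta^{-1}$, we may assume that $(1+R)|v|\to0$ at $D$ for all moderate flat $v$.

\begin{lem}\label{cauchy}
There is $n$, independent of the cycle $\gamma$, such that $s=[\gamma]$ satisfies
\[
\|s\|\le|w|^n\int_\gamma R\,|v|\,e^{-|w|\ell}\,|dz|
\]
for large $|w|$. The lower bound on $|w|$ depends only on the directions of the ends of $\gamma$ in $H$ at $\infty$.
\end{lem}

\begin{proof}
Consider the Cauchy integral $h(z)=\frac1{2\pi i}\int_\gamma v(y)e^{-yw}\,dy/(z-y)$. Integration by parts has no boundary terms, and it gives
\[
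\Bigl(\frac d{dz}+\Omega+w\Bigr)h=\frac1{2\pi i}\int_\gamma\frac{\Omega(z)-\Omega(y)}{z-y}\,v(y)e^{-yw}\,dy=:m\in V .
\]
By the Plemelj formula, $-e^{zw}h$ has the jumps $v$. Each branch of $h$ is moderate up to $\partial X$, as one sees by pushing the ends of $\gamma$ aside. So the branches of $e^{zw}h$ are normal solutions. Therefore $g\mapsto g-e^{zw}h$ identifies $\cT(m,w)$ with the torsor of $\gamma$, and $g_\infty$ with $0$. Hence $m$ represents $s(w)$. It is a combination of fixed elements of $V$ with coefficients bounded by the stated integral. Those fixed elements have rational coordinates in $w$.
\end{proof}

\begin{lem}\label{tail}
For any open interval $I$ of length $\pi$, the space $L_\infty$ is spanned by the $L^\le_\vartheta$ with $\vartheta\in I$.
\end{lem}

\begin{proof}
By \eqref{NP}, $L_\infty/L^\le$ is an iterated extension of sums of sheaves $(P_t)_{\overline J_t}$ with $\overline J_t$ of length less than $\pi$. So $H^1_c(I,L_\infty/L^\le)=0$, and $H^1_c(I,L^\le)\to L_\infty$ is surjective.
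\end{proof}

Let $\fa$ occur in an active $N_t$ or $P_t$ at $\alpha\in\overline D$. Put $\varepsilon=1$ for $N_t$ and $\varepsilon=-1$ for $P_t$. Let $\fb$ be the resulting index of $\fL(V)$, which is $\alpha w+\fa^\circ$ if $\alpha\in D$ and $\fa^\circ$ if $\alpha=\infty$. Fix a circle $|\zeta|=\rho_0$ close to $\alpha$. Let $I_w$ be the radial segment from $\alpha$ to this circle through the critical point of $\fa+zw$.

\begin{lem}\label{ray}
For each $d\in\Z$ there is $n$ such that
\[
\int_{I_w}|\zeta|^d\,\bigl|e^{-\varepsilon(\fa+zw)}\bigr|\,|dz|=O\bigl(|w|^n|e^{-\varepsilon\fb}|\bigr).
\]
\end{lem}

\begin{proof}
Regard $\varphi=\varepsilon\Re(\fa+zw)$ as a function of $\rho=|\zeta|$ on $I_w$. The direction of $I_w$ tends to $\vartheta_t\in J_t$, so $\varepsilon\Re(\lambda\zeta^\nu)\ge c_1\rho^\nu$ with $c_1>0$. The term $zw$ is affine in $\rho$, and $\nu(\nu-1)>0$. So $\varphi''>0$ if the circle is close enough to $\alpha$, independently of $w$. Thus $\varphi$ has its minimum at the critical point, where $\varphi=\varepsilon\Re\fb+O(1)$.

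Take a large $d'$. Where $\rho^\nu\le|w|^{d'}$, the weight $\rho^d$ and the length are bounded by powers of $|w|$. Where $\rho^\nu\ge|w|^{d'}$, we have $\varphi-\min\varphi\ge c_1\rho^\nu/2$, which absorbs the weight.
\end{proof}

\subsection{Comparison of the filtrations}\mbox{}

\smallskip\noindent
\emph{Step 1: half-planes.}
For $c\in\R\setminus\ell(D)$, let $F_{(c)}$ and $F'_{(c)}$ be the steps of the two filtrations formed by the indices with $\Re\fb>c|w|$ for large $|w|$. We claim that $F_{(c)}=F'_{(c)}$.

Let $s\in F'_{(c)}$ and $\cT=\cT(m_w,w)$. At $\infty$, the obstructions $q$ vanish successively for $j=k,\dots,1$. So, by Lemma~\ref{q}, $g_\infty$ lifts uniquely to a section $g$ of $\cT$ over $H'$. The component of $s$ in $\Phi_\alpha$ is $\eta_\alpha(g_\alpha)$, and it vanishes if $\ell(\alpha)<c$. By (Z1), $g$ extends to a section over the closure $Y_c$ of $\{\ell\le c\}\setminus D$ in $X$.

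Fix one $w$. Take a fine cell decomposition of $X$ with radial edges near $\partial X$. Choose a section of $\cT$ on each closed $2$-cell, equal to $g$ on the cells which meet $Y_c$. The differences across the edges form a cycle $\gamma$ disjoint from $Y_c$ with $[\gamma]=s$. Lemma~\ref{cauchy} gives $\|s\|=O(|w|^ne^{-c|w|})$. So $F'_{(c)}\subset F_{(c)}$, and \eqref{dim} gives equality.

We shall also need a bound on $g$. Let $z_0\in\{\ell<c\}\setminus D$. By Lemma~\ref{tail} for the dual bundle $V^\vee$, a linear form on the fibre at $z_0$ is a sum of flat sections $f_i$ of $V^\vee$ with the following property: $f_i$ has at most exponential growth along a path in $\{\ell<c\}\setminus D$ from an interior point of $H'$ to $z_0$. At that point of $H'$ the solution $g$ is normal. So $\langle f_i,g\rangle(z_0)$ is the integral of $\langle f_i,m_w\rangle e^{zw}$ along the path. Hence, locally uniformly in $z_0$,
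\begin{equation}\label{boundg}
|g(z_0)|=O\bigl(\|s\|\,e^{c|w|}\bigr).
\end{equation}

\smallskip\noindent
\emph{Step 2: indices from $N_t$.}
Let $\fa$ occur in an active $N_t$ of $\Lambda_j$ at $\alpha$, and let $\fb$ be the resulting index. We claim that
\begin{equation}\label{up}
F'_\fb\subset F'_{<\fb}+F_\fb .
\end{equation}
Take $\bar v\in F_\fa^{\vartheta_t}N_t$, and lift it to $v\in L^<_j$ at $\vartheta_t$. Then $v\in F^{\vartheta_t}_\fa L_\alpha$. Put the coefficient $v$ on $I_w$, and add a short arc of the circle which ends in the direction $\vartheta_t$. By Lemma~\ref{tail} we can complete this to a cycle $\gamma$ by fixed arcs which end in $H$ at $\infty$. If $\alpha\in D$, then $\vartheta_t\in H$, and we take these arcs in $\{\ell>\ell(\alpha)\}$. The class $s=[\gamma]$ is independent of $w$.

We compute the leading term of $s$ for $F'$ by Lemma~\ref{q}. Let $\alpha=\infty$. The only jump on $H'$ is $\pm v$. It vanishes in $G_{j'}$ for $j'>j$, and at the $j$-th step it gives $q=\pm\bar v$. Let $\alpha\in D$. The torsor has the section $0$ on $\{\ell<\ell(\alpha)\}$ and on $H'$ at $\alpha$, and its only jump at $\alpha$ is $v$. So the obstructions $q$ vanish, and the $j$-th step at $\alpha$ gives $A_t\bar v$. In both cases $s\in F'_\fb$, with leading term the class of $\pm\bar v$.

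By Lemma~\ref{ray}, the segment $I_w$ contributes $O(|w|^n|e^{-\fb}|)$ in Lemma~\ref{cauchy}. The other arcs contribute $O(|w|^ne^{-c|w|})$ for some $c$, with $c>\ell(\alpha)$ if $\alpha\in D$. This is negligible: $\Re\fb=\ell(\alpha)|w|+o(|w|)$ if $\alpha\in D$, and $\Re\fb/|w|\to-\infty$ if $\alpha=\infty$. So $s\in F_\fb$, which proves \eqref{up}.

\smallskip\noindent
\emph{Step 3: indices from $P_t$.}
Let $\fa$ occur in an active $P_t$ of $\Lambda_j$ at $\alpha$, and let $\fb$ be the resulting index. We claim that
\begin{equation}\label{down}
F'_\fb\cap F_{<\fb}\subset F'_{<\fb}.
\end{equation}
Let $s\in F'_\fb\cap F_{<\fb}$, and let $\bar v\in F^{\vartheta_t}_\fa P_t$ be its component in $P_t$. Let $z_0$ be the end of $I_w$ on the circle. Choose $c\notin\ell(D)$ greater than $\lim\ell(z_0)$. If $\alpha\in D$, then $\vartheta_t$ is interior to $H'$, and we take $c<\ell(\alpha)$. In both cases $s\in F'_{(c)}$ and $e^{c|w|}=O(|e^{\fb}|)$. Let $g$ be the solution from Step 1, and let $u$ be a section of $\cT$ near the direction $\vartheta_t$ at $\alpha$.

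Then $g-u$ lies in $L^\le_{j-1}$, and its image in $P_t$ is $\bar v$. If $\alpha\in D$, this holds because $q$ vanishes at the steps $1,\dots,j-1$ at $\alpha$, and equals $g-u$ at the $j$-th. If $\alpha=\infty$, the $j$-th step gives an element $(x,0,0)$, where $x=\partial\sigma$ and $\sigma$ is supported in $H$. By (Z2) and the uniqueness of lifts over $H'$, the solution $g$ lies in $\cT+L^\le_{j-1}$ on the whole circle. Its class in $p_*\cU_x$ is $g_x=\sigma$ on $H$, while $u$ becomes a step section of $G_j$. This proves the assertion.

Take a linear form on $P_t$ which kills $F^{\vartheta_t}_{<\fa}P_t$. Pull it back to the stalk of $L^\le_{j-1}$ at $\vartheta_t$, and extend it to a linear form $f$ on $L_\alpha$. Then $f$ kills $F^{\vartheta_t}_{<\fa}L_\alpha$. So it is a flat section of $V^\vee$ with $e^{-\fa}f$ moderate near $\vartheta_t$. In particular $\langle f,u\rangle\to0$ at $\alpha$, and
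\[
f(\bar v)=\langle f,g\rangle(z_0)-\int_{I_w}\langle f,m_w\rangle e^{zw}\,dz=O\bigl(\|s\|\,|w|^n|e^{\fb}|\bigr)
\]
by \eqref{boundg} and Lemma~\ref{ray}. The right side tends to $0$ because $s\in F_{<\fb}$, and the left side is constant. So $f(\bar v)=0$. Hence $\bar v\in F^{\vartheta_t}_{<\fa}P_t$, which proves \eqref{down}.

\smallskip\noindent
\emph{Step 4: conclusion.}
By Lemma~\ref{legendre}, the indices appear in the following groups, in increasing order.
\begin{itemize}
\item The indices from the $P_t$ at $\infty$.
\item For each $\alpha\in D$, in order of decreasing $\ell(\alpha)$: the indices from the $N_t$ at $\alpha$, then $\alpha w$, then the indices from the $P_t$ at $\alpha$.
\item The indices from the $N_t$ at $\infty$.
\end{itemize}
By Step 1, $F$ and $F'$ agree between consecutive groups. Starting from the bottom of a group, \eqref{up} and \eqref{dim} carry the equality upwards through the indices from the $N_t$. Starting from the top, \eqref{down} and \eqref{dim} carry it downwards through the indices from the $P_t$. Therefore $F=F'$, and Theorem~\ref{closed} holds for $V$. \qed

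\section{Fourier transform of holonomic $\mathcal D$-modules}

\subsection{Submodules of meromorphic flat bundles}

\begin{lem}\label{sub}
For any submodule $M$ of a meromorphic flat bundle $V$, the isomorphism $\kappa$ carries $\fL(M)$ onto $\bF(M)$.
\end{lem}

\begin{proof}
By naturality we may assume that $V=M[\Delta^{-1}]$. Then $V/M$ is a direct sum of modules $\mathcal B_\alpha=\C(\!(\zeta)\!)/\C[\![\zeta]\!]$ with $\alpha\in D$. Both functors are exact. So it suffices to show, for a morphism $\chi:V\to\mathcal B_\alpha$, that $\fL(\chi)$ and $\bF(\chi)\kappa$ have the same kernel.

The map $\chi$ lifts uniquely to a $\C(\!(\zeta)\!)$-linear map $\hat\chi:\C(\!(\zeta)\!)\otimes V\to\C(\!(\zeta)\!)$, which is horizontal by uniqueness. The cokernel of $\partial_z+w$ on $\mathcal B_\alpha$ is detected by the residue of the product with $e^{zw}$. Thus $\fL(\chi)s=0$ if and only if $\operatorname{res}\hat\chi(e^{zw}m_w)=0$.

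All local systems of $\mathcal B_\alpha$ vanish, so every step of the construction is the identity and $\bF(\mathcal B_\alpha)=\C\zeta^{-1}$. The morphism $\chi$ therefore sends each filling of $\cT(m_w,w)$, from the initial one at $\alpha$ onwards, to the same constant. The initial filling is $g\mapsto b^{-1}(g-\tau g)$. Hence
\[
\bF(\chi)\kappa(s)=\hat\chi(g-\tau g)\,\zeta^{-1},
\]
where $g$ is any section of $\cT/L^<$ over $\R$ at $\alpha$. Now $\hat\chi(g)$ is a primitive in $\mathcal A$ of the Laurent series $\hat\chi(e^{zw}m_w)$. It is therefore a Laurent series plus the residue times $\log\zeta$. So $\hat\chi(g-\tau g)=2\pi i\operatorname{res}\hat\chi(e^{zw}m_w)$, and the two kernels agree.
\end{proof}

\subsection{Proof of Theorem \ref{closed}}
A module supported on $D$ is a quotient of a sum of copies of $\C[z,\Delta^{-1}]$. So (C4) gives $M=M_1/M_2$ with $M_2\subset M_1\subset V$, where $V$ is a meromorphic flat bundle with indices in the fixed sets. By Lemma~\ref{sub}, $\kappa$ induces an isomorphism $\fL(M)\simeq\bF(M)$. It respects the filtrations, because $F_\fb\fL$ and $F'_\fb\bF$ are exact.

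For naturality we use the usual graph argument. Let $M\to M'=M_1'/M'_2$ be a morphism, with $M'_1\subset V'$. The fibre product $M_1\times_{M'}M'_1$ is a submodule of $V\oplus V'$ which maps onto $M$. By Lemma~\ref{sub}, $\kappa$ restricts to it, compatibly with its maps to $M$ and to $M'$. So the induced isomorphisms commute with $M\to M'$. The case of the identity map shows that they are independent of the presentation. \qed

\subsection{Proof of Theorem \ref{main}}\label{end}
By (C1), each building block and each intermediate result in the construction of $\bF(M)$ is $\bF(M')$ for some holonomic $M'$. To obtain $M'$, keep the data used up to that point. If only data at one point were used, take $D=\{0\}$ and put a regular singularity at the other point of $\overline D$. So all these filtered local systems are Stokes structures, by Theorem~\ref{closed} and \eqref{generic}.

Apply \eqref{step} to the morphisms of diagrams $E_!\to\Phi\to E_*$. We obtain
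\[
\fQ_!\longrightarrow\Phi'\longrightarrow\fQ_* ,
\]
compatibly with the maps from and to $E'$. Replace the indices of $\Phi$ by $0$. In the decomposition \eqref{dec}, these arrows are the identity on the $S_t$ and $S'_t$, and they are $a$ and $b$ on the middle summand. So they are morphisms of Stokes structures, bijective on the graded pieces of nonzero index. The map $Z_r$ is valid for all $\theta$ with $|r-\theta|<\delta$, and $\tau Z_r=Z_{r+2\pi}\tau$. So by Proposition~\ref{split} these maps glue to an isomorphism of local systems $\Phi\simeq\Gr_0\Phi'$. Thus $\Phi'$ is the extension by $\Phi$, and its filtration is the refinement prescribed in \S\ref{outline}.

In the same way, apply \S\ref{glue} to the morphisms $(L_\alpha)_!\to\Phi_\alpha\to(L_\alpha)_*$, with the single index $0$ on each diagram. This prolongs the cube $\mathfrak F_\varrho(\cL)$ to $\{!\to\circ\to*\}^D$. The $\iota^{\theta'}_\alpha$ give local gradings, and they identify the $\Gr_{\alpha w}$ with the prescribed diagrams. So this is the extension of the cube.

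Hence the extensions in \S\ref{outline} exist, and their final result is $\bF(M)$. They are unique by Lemma~\ref{unique}, and $\bF(M)\simeq\fL(M)$ naturally by Theorem~\ref{closed}. \qed

\end{document}
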